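# The left tail of the noncommutative Tracy–Widom distribution in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Xu and Zhao found the asymptotics of a logarithmic derivative of the 2×2 matrix Airy determinant, for a strictly contractive coupling matrix and shifts at distance of order $|s|^{-1/2}$. We find the asymptotics of the determinant itself, including the constant term, for every matrix size. The formula is uniform up to distances of order $|s|^{1/4}$, where a second transition occurs. Beyond this scale we prove a factorization into scalar Airy determinants. We also treat a coupling matrix with one eigenvalue $\pm1$.

## 1. Introduction

### 1.1 Previous results

Let $C=(c_{jm})$ be a Hermitian $r\times r$ matrix with $\|C\|\le1$, and let $\vec s\in\mathbb R^r$. Let $A$ act on $L^2(\mathbb R_+;\mathbb C^r)$ with kernel $\mathbf a(x+y)$, where $\mathbf a(x)=(c_{jm}\mathrm{Ai}(x+s_j+s_m))$. Put
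$$F(\vec s)=\det(I-A^2),\qquad D=\textstyle\sum_j\partial_{s_j},\qquad \mathbf s=\operatorname{diag}(s_j).$$
Bertola and Cafasso [BC] proved that $D^2\log F=-4\operatorname{tr}\beta^2$. Here $\beta$ is the unique solution of the noncommutative Painlevé II equation $D^2\beta=4(\mathbf s\beta+\beta\mathbf s)+8\beta^3$ with $\beta\sim-\mathbf a(0)$ at $+\infty$. For $r=1$ and $C=\lambda$, $F$ is the thinned Tracy–Widom distribution $F_2(2s;\lambda^2)$.

The best results I know at $-\infty$ for $r\ge2$ are these.

- Du, Xu and Zhao [DXZ] take $r=2$, $\|C\|<1$ and $s_{1,2}=s\pm\tau/\sqrt{-s}$ with $\tau$ fixed. In terms of Painlevé V, they find $D\log F$ up to $O(|s|^{-7/4})$ and $\beta$ up to $O(|s|^{-1})$. They do not determine $F$. They leave open the case $r>2$, where they expect a matrix analogue of Painlevé V, and the case of one eigenvalue $\pm1$.
- Liu, Yao and Zhang [LYZ] find $\beta$ for distances of order $|s|$, when $C$ is a diagonal matrix times a permutation matrix and $C^2$ is diagonal. They allow non-Hermitian $C$ of this form and leave general $C$ open.

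### 1.2 Notation

Write $C=\sum_l\lambda_l\Pi_l$ with orthogonal rank-one projections $\Pi_l$. For a scalar object $h_\lambda$ put $h_C=\sum_lh_{\lambda_l}\Pi_l$. For $|\lambda|<1$ let $\rho=\rho_\lambda=-\frac1{2\pi}\log(1-\lambda^2)$, and write $\rho_l=\rho_{\lambda_l}$ and $\boldsymbol\rho=\rho_C$. With $G$ the Barnes function, set
$$b(\rho)=\log\big(G(1+i\rho)G(1-i\rho)\big),\qquad \Theta(k,\rho)=-\tfrac43\rho k^3+\rho^2\log(8k^3)+b(\rho).$$
We use the variables
$$s_j=s-d_j,\quad d_j\ge0,\quad d=\max d_j,\quad t=2s=-k^2,\quad \ell_j=kd_j+\frac{d_j^2}{4k}.$$
Matrix kernels act on $\mathcal H(\vec\ell)=\bigoplus_jL^2(0,\ell_j)$ by compression, and $E$ is the projection onto this space. The diagonal matrix units are $e_j$.

The first model function uses the confluent hypergeometric kernel (see [BD]):
$$\varphi_\lambda(X)=e^{iX}{}_1F_1(-i\rho;1;-2iX),\qquad K_\lambda(X,Y)=2\rho\,\frac{\operatorname{Im}\big(\varphi_\lambda(X)\overline{\varphi_\lambda(Y)}\big)}{X-Y},$$
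$$\mathcal T(\vec\ell)=\det(I-K_C)_{\mathcal H(\vec\ell)}.$$
For the second, let $\mathsf P_\pm$ be the projections onto positive and negative frequencies, and set
$$S_\lambda^\pm=\lambda^2\xi^{\mp i\rho}\mathsf P_\pm\xi^{\pm i\rho},\qquad g_\lambda(\xi,\eta)=\frac{\lambda}{\sqrt{2\pi}}\sum_{n\ge0}\frac{(i\xi\eta)^{n+i\rho}}{\Gamma(n+1+i\rho)},$$
$$\mathcal Z(\vec a)=\det\big(I-(I-S_C^-)^{-1}g_C(I-S_C^+)^{-1}g_C^*\big)_{\mathcal H(\vec a)}.$$
We show below that both functions are positive. Finally, put
$$z_\lambda=\frac{\lambda e^{\pi\rho/2}}{\sqrt{2\pi}}\,\Gamma(1+i\rho)\,(8k^3)^{-i\rho}e^{i(2k^3/3-\pi/4)},\qquad\text{so that } |z_\lambda|^2=\rho .$$

### 1.3 New results

Implied constants may depend on $C$ and on the fixed number $M$.

**Theorem 1 (the determinant).** Let $r\ge1$ and $\|C\|<1$. As $s\to-\infty$, uniformly for $d\le M\sqrt k$,
$$\log F(\vec s)=\sum_l\Theta(k,\rho_l)+2\log\mathcal T(\vec\ell)+\mathcal E,$$
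where
$$\mathcal E=O(k^{-3}+d^2/k)\qquad\text{and}\qquad\mathcal E=2\log\mathcal Z\big(\vec d/\sqrt{2k}\big)+o(1).$$

The regime of [DXZ] is that of bounded $\vec\ell$. There $\mathcal E=O(|s|^{-3/2})$.

**Theorem 2 (higher-rank Painlevé V).** Let $\|C\|<1$, $\boldsymbol\ell=\operatorname{diag}(\ell_j)$ and $\partial_j=\partial/\partial\ell_j$.

(a) There are smooth unitary matrices $U_\pm(\vec\ell)$ with $U_\pm(0)=I$, and a smooth Hermitian matrix $H(\vec\ell)$, with the following properties. With $B_\pm=U_\pm\boldsymbol\rho\, U_\pm^*$ and $B=B_+-B_-$,
$$\partial_jU_\pm=(\pm ie_j+[H,e_j])U_\pm,\qquad[\boldsymbol\ell,H]=-iB.\tag{1.1}$$
For distinct $\ell_j$,
$$-\partial_j\log\mathcal T=(B_++B_-)_{jj}+\sum_{m\ne j}\frac{|B_{jm}|^2}{\ell_j-\ell_m}.\tag{1.2}$$

(b) Put $\mathbf w=U_+z_CU_-^*$ and $\sigma=\sum_j\ell_j\partial_j\log\mathcal T$. Uniformly for bounded $\vec\ell$,
$$D\log F=4k\operatorname{tr}\boldsymbol\rho+k^{-2}\big(\operatorname{Im}\operatorname{tr}\mathbf w^2-3\operatorname{tr}\boldsymbol\rho^2-2\sigma\big)+O(|s|^{-5/2}),$$
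$$\beta=-(2k)^{-1/2}(\mathbf w+\mathbf w^*)+O(|s|^{-7/4}).$$

By (1.1), the linear system
$$\partial_\zeta Y=i\Big(\boldsymbol\ell+\frac{B_+}{\zeta-1}-\frac{B_-}{\zeta+1}\Big)Y$$
is compatible with $\partial_jY=(i\zeta e_j+[H,e_j])Y$. This is the Jimbo–Miwa–Môri–Sato system [JMMS], which is Painlevé V for $r=2$. By (1.2), $\mathcal T$ is its tau function. Part (b) extends the formulas of [DXZ] for $D\log F$ and $\beta$ to all $r$, with smaller errors.

For the remaining results, put
$$\Theta_*(k)=-\frac{k^6}{12}-\frac{\log k}4+\frac{\log2}{24}+\zeta'(-1),\qquad\Sigma(\vec y,\vec\mu)=2\sum_{j<m}\mu_j\mu_m\log\frac{y_j+y_m}{|y_j-y_m|},$$
$$\mathcal B(\vec y,\vec\mu)=\sum_j\big(-2\mu_jy_j+\mu_j^2\log(4y_j)+b(\mu_j)\big)+\Sigma(\vec y,\vec\mu).$$

**Theorem 3 (an eigenvalue $\pm1$).** Let $r\ge2$, $\lambda_1=\pm1$ and $|\lambda_l|<1$ for $l\ge2$. Write $\Pi_1=vv^*$ and assume $v_r\ne0$. Let $d_j=a_j/k$ with fixed $a_1>\dots>a_r=0$. For $j<r$ put
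$$y_j=k^{3/2}\sqrt{a_j},\qquad\mu_j=\frac1{2\pi}\log\frac{\sum_{m\ge j}|v_m|^2}{\sum_{m>j}|v_m|^2}.$$
Then, as $s\to-\infty$,
$$\log F=\Theta_*(k)+\sum_{l\ge2}\Theta(k,\rho_l)+2\mathcal B(\vec y,\vec\mu)+2\log\mathcal T_*+o(1),$$
where $\mathcal T_*=\det\big(I-(I-E\Pi_1E)^{-1}K'\big)_{\mathcal H(\vec a)}>0$ and $K'=\sum_{l\ge2}K_{\lambda_l}\Pi_l$.

For $r=2$, (1.2) in rank one gives $\mathcal T_*=e^{-2\rho_2a_1}$. The case raised in [DXZ] therefore has a fully explicit answer, with a new term of order $|s|^{3/4}$. The excluded case $v_2=0$ means that $C$ is diagonal.

For larger distances, order the shifts so that $s_1\le\dots\le s_r$. Put $\pi_j=e_1+\dots+e_j$, $\pi_0=0$, and
$$\Delta_{jm}=\det(I-\pi_jC\pi_mC),\qquad\rho_{jm}=-\frac1{2\pi}\log\frac{\Delta_{jm}\Delta_{j-1,m-1}}{\Delta_{j-1,m}\Delta_{j,m-1}},\qquad k_{jm}=\sqrt{-s_j-s_m}.$$
Let $N(x)$ be the number of points of the Airy point process in $(x,\infty)$, and let $N_{jm}=N(s_j+s_m)$.

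**Theorem 4 (separated shifts).** Let $\|C\|<1$ and $-MS\le s_1\le\dots\le s_r\le-S$, with $S\to\infty$. Put $\delta=\min_j(s_{j+1}-s_j)$. There is $c=c(C)>0$ such that the following hold uniformly.

(a) $\log F=-\frac43\sum_{j,m}\rho_{jm}k_{jm}^3+O(\log S)$.

(b) If $\delta\ge S^{1/4}$, then
$$\log F=2\sum_m\log\mathbb E\,e^{-2\pi\sum_j\rho_{jm}N_{jm}}-\sum_{j,m}\log\mathbb E\,e^{-2\pi\rho_{jm}N_{jm}}+O\big((S^{1/4}/\delta)^c\log S\big).$$

(c) If $\delta\ge S/M$, then
$$\log F=\sum_{j,m}\Theta(k_{jm},\rho_{jm})+4\sum_m\sum_{j<l}\rho_{jm}\rho_{lm}\log\frac{k_{jm}+k_{lm}}{k_{jm}-k_{lm}}+O(S^{-c/2}).$$

**Corollary 5 (fixed shifts).** Let $\|C\|<1$, fix $d_1>\dots>d_r\ge0$, and put $\bar\rho_j=\sum_m\rho_{jm}$. There is a constant $c_0(\vec d)$ such that
$$\log F=-\tfrac43k^3\operatorname{tr}\boldsymbol\rho-4k\sum_j\bar\rho_jd_j+\Big(\operatorname{tr}\boldsymbol\rho^2+2\sum_j\bar\rho_j^{\,2}\Big)\log k+c_0(\vec d)+O(k^{-1}).$$

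I do not evaluate $c_0$ in closed form, and I do not treat several eigenvalues of modulus one.

### 1.4 Scalar results used

Let $q(t)\sim\lambda\mathrm{Ai}(t)$ at $+\infty$ solve $\ddot q=tq+2q^3$, and let $t=-k^2\to-\infty$.

**(S1)** If $|\lambda|<1$, then $\sqrt{k/2}\,q=\operatorname{Re}z_\lambda+o(1)$ (the Ablowitz–Segur formula; see [DZ]). Also $\log F_2(t;\lambda^2)=\Theta(k,\rho)+o(1)$ [BB].

**(S2)** If $\lambda=1$, then $q=2^{-1/2}k(1+O(k^{-6}))$, $\partial_t\log F_2=k^4/4+O(k^{-2})$ and $\log F_2=\Theta_*(k)+o(1)$ [DZ, TW, DIK].

In (S3) and (S4), the $\mu_j$ are fixed real numbers and $y_j\to\infty$. The ratios $y_j/y_m$ for $j\ne m$ stay away from $0$, $1$ and $\infty$.

**(S3)** [CC] We have $\operatorname{Var}N(-k^2)=O(\log k)$ and
$$\log\mathbb E\,e^{-2\pi\sum_j\mu_jN(-y_j^2)}=\sum_j\Theta(y_j,\mu_j)+\Sigma(\vec y,\vec\mu)+O(y_1^{-3}\log y_1).$$

**(S4)** [Ch] Let
$$K^{\rm Be}(y,y')=\sqrt{yy'}\,\frac{yJ_1(y)J_0(y')-y'J_0(y)J_1(y')}{y^2-y'^2}=\sqrt{yy'}\int_0^1J_0(xy)J_0(xy')\,x\,dx .$$
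If $1-w(y)=\exp(-2\pi\sum_{j:y_j>y}\mu_j)$ on $\mathbb R_+$, then $\log\det(I-wK^{\rm Be})=\mathcal B(\vec y,\vec\mu)+o(1)$.

The resolvent calculations in §2 and §5 use the method of Tracy and Widom [TW]. Section 7 is a localization argument in the spirit of Basor [Ba], with weights used as by Combes and Thomas [CT].

## 2. Exact identities

The operator $A$ is trace class. It is a compression of $C$ tensored with a scalar Airy Hankel operator, so $\|A\|<1$. Put $R=A^2(I-A^2)^{-1}$ and $L=A(I-A^2)^{-1}$. Their kernels extend to entire functions. Write
$$Q(x)=L(x,0),\qquad q=Q(0),\qquad u=R(0,0).$$
A dot denotes $\frac12D$, which is $\partial_t$ at fixed $\vec d$.

**Lemma 2.1.** We have $\frac12D\log F=\operatorname{tr}u$, $\beta=-q$, and
$$\dot L=\partial_xL-R(x,0)L(0,y)=\partial_yL-L(x,0)R(0,y),\tag{2.1}$$
$$\dot R=(\partial_x+\partial_y)R-R(x,0)R(0,y)=-Q(x)Q(y)^*,\tag{2.2}$$
$$(x+\mathbf s)R(x,y)-R(x,y)(y+\mathbf s)=Q(x)\dot Q(y)^*-\dot Q(x)Q(y)^*,\tag{2.3}$$
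$$\ddot Q=(x+\mathbf s)Q+Q\mathbf s+2Qq^2.\tag{2.4}$$

*Proof.* The kernel of $A^n$ is $\int\mathbf a(x+w_1)\mathbf a(w_1+w_2)\cdots\mathbf a(w_{n-1}+y)\,dw$. Shifting the argument of every factor amounts to shifting $x,w_2,w_4,\dots$, and also $y$ if $n$ is even. Differentiation gives a boundary term at each $w_{2m}=0$. Summing over $n$ and taking adjoints gives (2.1) and the first half of (2.2).

The derivative of $A^2$ has kernel $-\mathbf a(x)\mathbf a(y)$. This gives the second half of (2.2) and the formula for $D\log F$.

Since $\mathbf a''=(x+\mathbf s)\mathbf a+\mathbf a\mathbf s$, the commutator $[x+\mathbf s,A^2]$ has kernel $\mathbf a(x)\mathbf a'(y)-\mathbf a'(x)\mathbf a(y)$. Put $P=(I-A^2)^{-1}\mathbf a'$ and $u_1=\int_0^\infty Q^*\mathbf a'$. Then $[x+\mathbf s,R]=QP^*-PQ^*$ and $\dot Q=P-Qu$, which gives (2.3). Further,
$$\dot P=(x+\mathbf s)Q+Q\mathbf s+Pu-Q(u_1+u_1^*),\qquad -q^2=\dot u=u_1+u_1^*-u^2 .$$
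These give (2.4). At $x=0$, (2.4) is the noncommutative Painlevé II equation. The difference $q-\mathbf a(0)$ is cubic in Airy functions at $+\infty$, so $\beta=-q$ by the uniqueness in [BC]. ∎

For $r=1$ and $\vec s=s$, denote the kernels by $R_\lambda,L_\lambda$. Set $y=0$ in (2.1), differentiate in $t$, and then evaluate (2.3) at the origin. This gives
$$Q'=\dot Q+qR(x,0),\qquad\dot Q'=(x+t+q^2)Q+\dot qR(x,0),\qquad u=\dot q^2-tq^2-q^4.\tag{2.5}$$

Let $\mathbf R,\mathbf L$ be the operators on $\mathcal H(\vec d)$ with kernels $R_C(-x,-y)$ and $L_C(-x,-y)$. Put $\mathsf G=(I-\mathbf R)^{-1}$.

**Lemma 2.2.** We have $0\le\mathbf R\le\|C\|$, the spectrum of $\mathsf G\mathbf L$ lies in $[-\|C\|,\|C\|]$, and
$$F(\vec s)=\prod_lF_2(t;\lambda_l^2)\cdot\det(I-\mathbf R)^2\,\det\big(I-(\mathsf G\mathbf L)^2\big).\tag{2.6}$$
Moreover, $-\beta_{jm}$ is the $(j,m)$ entry, at $(d_j,d_m)$, of the kernel of $\frac12[(I-\mathbf R-\mathbf L)^{-1}-(I-\mathbf R+\mathbf L)^{-1}]$. For $d_j=0$ or $d_m=0$ this is understood by continuity.

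*Proof.* Translate the $j$-th component by $d_j$. Then $A$ has kernel $C\,\mathrm{Ai}(x+y+t)$ on
$$\textstyle\bigoplus_jL^2(-d_j,0)\ \oplus\ L^2(\mathbb R_+;\mathbb C^r).$$
On the second summand we can diagonalize $C$. The Schur complement of $I\mp A$ on the first summand is then $I-\mathbf R\mp\mathbf L$, after reflection. This proves (2.6). The block inversion formula gives the statement about $\beta$.

The Schur complements inherit strict positivity and the lower bound $1-\|C\|$ from $I\mp A$. Clearly $\mathbf R\ge0$. Hence $I-\mathbf R$ is invertible, $\mathbf R\le\|C\|$, and $\pm\mathbf L\le\|C\|-\mathbf R\le\|C\|(I-\mathbf R)$. ∎

We write $\|\cdot\|_2$ for the Hilbert–Schmidt norm. For self-adjoint trace class operators $T_0,T_1\le1-c$, with $0<c\le1$, differentiation along the segment joining them gives
$$\Big|\log\frac{\det(I-T_1)}{\det(I-T_0)}\Big|\le|\operatorname{tr}(T_1-T_0)|+c^{-1}\max_j\|T_j\|_2\,\|T_1-T_0\|_2.\tag{2.7}$$

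## 3. The scalar kernels for $|\lambda|<1$

All kernels vanish for $\lambda=0$, so fix $0<|\lambda|<1$ and drop it from the notation. Put
$$\epsilon=k^{-3},\qquad\hat z=\sqrt{k/2}\,(q+i\dot q/k),\qquad\nu=|\hat z|^2.$$

**Lemma 3.1.** We have $\hat z=z+O(\epsilon)$, $\log F_2=\Theta(k,\rho)+O(\epsilon)$, and
$$u=2\rho k+\frac{\operatorname{Im}z^2-3\rho^2}{2k^2}+O(k^{-5}).$$

*Proof.* By (S1), $q=O(k^{-1/2})$ and $u=\int_t^\infty q^2=O(k)$. So $\hat z$ is bounded, by (2.5). With $\theta=\frac23k^3$, Painlevé II reads
$$\frac{d\hat z}{d\theta}=i\hat z+\frac{\bar{\hat z}-2i(\hat z+\bar{\hat z})^3}{6\theta}.$$
The only resonant monomial is $\hat z^2\bar{\hat z}$. Hence, for a suitable cubic polynomial $p$, the function $w=\hat z+p(\hat z,\bar{\hat z})/\theta$ satisfies $w'=iw-i|w|^2w/\theta+O(\theta^{-2})$. Thus $|w|^2$ is constant up to $O(1/\theta)$, and $w=w_0e^{i\theta}\theta^{-i|w_0|^2}+O(1/\theta)$. The constant $w_0$ is fixed by (S1). This proves the first claim.

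From (2.5) and $\dot u=-q^2$,
$$\partial_t\Big(\frac uk-\frac{q\dot q}{2k^3}\Big)=-\frac{3q^4}{2k^3}-\frac{3q\dot q}{4k^5}.$$
Here $q\dot q=\operatorname{Im}\hat z^2$ and $u/k\to2\rho$. The right side is $-\frac94\rho^2k^{-5}$, plus oscillating terms of size $k^{-5}$, plus $O(k^{-8})$. Integrating from $-\infty$, by parts for the oscillating terms, gives the formula for $u$. A second integration and (S1) give the formula for $\log F_2$. ∎

Define rescaled functions by
$$\hat z\,\phi(X)=\sqrt{k/2}\,(Q+i\dot Q/k)(-X/k),$$
$$\mathcal R(X,Y)=k^{-1}R(-X/k,-Y/k),\qquad\mathcal L(X,Y)=k^{-1}L(-X/k,-Y/k).$$
Put $\kappa(X)=\mathcal R(X,0)$. Subscripts $X,Y,U,V$ will denote arguments. By (2.3) and (2.5), $\phi(0)=1$ and
$$\phi'=i\phi-\kappa+h,\qquad\kappa=\frac{2\nu\operatorname{Im}\phi}X,\qquad h=\frac i2\Big(\epsilon X-\frac{q^2}{k^2}\Big)\Big(\phi+\frac{\bar{\hat z}}{\hat z}\bar\phi\Big).\tag{3.1}$$
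Since $\mathcal L(X,0)=\sqrt{2\epsilon}\operatorname{Re}(\hat z\phi_X)$, (2.2) becomes
$$(\partial_X+\partial_Y)\mathcal R=-\kappa_X\kappa_Y+\epsilon\nu\operatorname{Re}(\phi_X\bar\phi_Y)+\epsilon\operatorname{Re}(\hat z^2\phi_X\phi_Y).\tag{3.2}$$
By (2.1), $(\partial_X-\partial_Y)\mathcal L=\mathcal L(X,0)\kappa_Y-\kappa_X\mathcal L(0,Y)$. Integrating along the lines $X+Y=\text{const}$ and using (3.1), we get
$$\mathcal L(X,Y)=\sqrt{2\epsilon}\,\operatorname{Re}\Big(\hat z\Big[\phi_X\phi_Y-\int_0^X(h_U\phi_V-\phi_Uh_V)\,dU\Big]\Big),\qquad V=X+Y-U.\tag{3.3}$$

Kummer's transformation, a contiguous relation and the standard expansion of ${}_1F_1$ give
$$\varphi'=i\varphi-\frac{2\rho\operatorname{Im}\varphi}X,\qquad\varphi(X)=\frac{e^{-\pi\rho/2}}{\Gamma(1+i\rho)}(2X)^{i\rho}e^{iX}+O(X^{-1}).\tag{3.4}$$
So $\varphi$ and $\varphi'$ are bounded, and $K(X,Y)=O((1+|X-Y|)^{-1})$. Put
$$Z(X)=X+\frac{\epsilon X^2}4,\qquad\psi=\varphi\circ Z,\qquad\tilde K(X,Y)=2\rho\,\frac{\operatorname{Im}(\psi_X\bar\psi_Y)}{X-Y}.$$

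**Lemma 3.2.** Let $2\le\Lambda=O(\epsilon^{-1/2})$. For $0\le X,Y\le\Lambda$ we have $\phi-\psi=O(\epsilon(1+X))$, $\mathcal L=O(\sqrt\epsilon)$, and
$$\mathcal R=\tilde K+O(\epsilon\log\Lambda)=\sqrt{Z'_XZ'_Y}\,K(Z_X,Z_Y)+O(\epsilon\log\Lambda).$$

*Proof.* We have $\nu=\rho+O(\epsilon)$, $q^2/k^2=O(\epsilon)$ and $Z'/Z=1/X+O(\epsilon)$. By (3.4), the function
$$\psi_1=\psi-\frac{\epsilon X\bar{\hat z}}{4\hat z}\bar\psi$$
therefore satisfies the real-linear equation (3.1) up to an error $O(\epsilon)$.

Write $\phi-\psi_1=\alpha_1+i\alpha_2$ and $\mathcal N^2=\alpha_1^2+(1+2\nu/X)\alpha_2^2$. Then $\mathcal N(0+)=0$. Without $h$ and the error term, $\mathcal N$ would be nonincreasing. Hence
$$\mathcal N'\lesssim\sqrt{1+2\nu/X}\,\big(\epsilon(1+X)\mathcal N+\epsilon\big).$$
Gronwall's inequality gives $\mathcal N=O(\epsilon(X+\sqrt X))$, and so $\alpha_2=O(\epsilon X)$. This proves the first claim. It also gives $\kappa-\tilde\kappa=O(\epsilon)$, where $\tilde\kappa(X)=\tilde K(X,0)$. The bound on $\mathcal L$ follows from (3.3), using the first claim on $[0,2\Lambda]$.

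Put $n(X)=XZ'/Z$, so that $n(0)=1$ and $n'=O(\epsilon)$. Then $\psi'=iZ'\psi-n\tilde\kappa$, and
$$(\partial_X+\partial_Y)\tilde K=\tilde\kappa_X\tilde\kappa_Y\frac{Yn_X-Xn_Y}{X-Y}+\epsilon\rho\operatorname{Re}(\psi_X\bar\psi_Y).$$
The fraction is $-1+O(\epsilon X)$, and $\kappa,\tilde\kappa$ are $O((1+X)^{-1})$. Comparing with (3.2),
$$(\partial_X+\partial_Y)\Big(\mathcal R-\tilde K-\frac\epsilon2\operatorname{Im}(\hat z^2\phi_X\phi_Y)\Big)=O\Big(\frac\epsilon{1+\min(X,Y)}\Big).$$
The function being differentiated is $O(\epsilon)$ on the axes, so it is $O(\epsilon\log\Lambda)$ everywhere. Finally,
$$\sqrt{Z'_XZ'_Y}\,\frac{X-Y}{Z_X-Z_Y}=1+O(\epsilon^2\Lambda^2)=1+O(\epsilon).\qquad∎$$

## 4. Proof of Theorem 1

Take $\Lambda=2+kd$ and note that $Z(kd_j)=\ell_j$. By Lemma 3.2, the unitary change of variable $x\mapsto Z(kx)$ turns $\mathbf R$ into an operator on $\mathcal H(\vec\ell)$ with kernel $K_C+O(\epsilon\log\Lambda)$.

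Letting $k\to\infty$ with $\vec\ell$ fixed shows that $0\le K_C\le\|C\|$ on every $\mathcal H(\vec\ell)$. In particular $\mathcal T>0$. Since $\|K_C\|_2=O(\sqrt\Lambda)$, (2.7) gives
$$\log\det(I-\mathbf R)=\log\mathcal T(\vec\ell)+O(\epsilon\Lambda^{3/2}\log\Lambda).$$
This error is both $o(1)$ and $O(k^{-3}+d^2/k)$. By Lemmas 2.2 and 3.2,
$$\log\det\big(I-(\mathsf G\mathbf L)^2\big)=O(\|\mathbf L\|_2^2)=O(d^2/k).\tag{4.1}$$
With (2.6) and Lemma 3.1, this proves the first estimate for $\mathcal E$.

For the second estimate, note that $\mathcal Z$ is continuous. Indeed, the projection onto $\mathcal H(\vec a)$ is strongly continuous in $\vec a$, $\|S_C^\pm\|\le\|C\|^2$, and $g_C$ is Hilbert–Schmidt on bounded intervals. By compactness, we may assume that $\vec d/\sqrt{2k}\to\vec a$.

Use the variable $\xi=X\sqrt{\epsilon/2}$ on a fixed bounded interval. Let $\mathsf m$ be multiplication by $e^{iZ}=\exp\big(i\sqrt{2/\epsilon}\,\xi+i\xi^2/2\big)$. By (3.4) and Lemma 3.2, both $\phi$ and $\psi$ equal $c_k\mathsf m(\xi)(\xi^{i\rho}+o(1))$, boundedly and pointwise for $\xi>0$. Here
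$$c_k^2=e^{-\pi\rho}(8k^3)^{i\rho}\,\Gamma(1+i\rho)^{-2},\qquad2\pi\rho|c_k|^2=\lambda^2 .$$

We have $\tilde K=2\pi\rho(\psi\mathsf P_-\bar\psi-\bar\psi\mathsf P_-\psi)$, and $\mathsf P_-\mathsf m^2\to0$ strongly. Together with the complex conjugate statement, this gives the strong limits
$$\bar{\mathsf m}\mathbf R\mathsf m\to S_C^-,\qquad\mathsf m\mathbf R\bar{\mathsf m}\to S_C^+.\tag{4.2}$$

In (3.3), the part of $h$ containing $\bar\phi$ contributes $o(1)$ by the Riemann–Lebesgue lemma. The part containing $q^2$ is also $o(1)$. In the remaining part substitute $y=\epsilon UV/2$. The square bracket becomes
$$c_k^2\,\mathsf m(\xi)\mathsf m(\eta)\Big[(\xi\eta)^{i\rho}+i\int_0^{\xi\eta}y^{i\rho}e^{i(\xi\eta-y)}dy\Big]+o(1).$$
Expand the exponential, insert the value of $z$, and put $\omega=e^{i(2k^3/3-\pi/4)}$. By dominated convergence,
$$\mathbf L=\omega\,\mathsf mg_C\mathsf m+\bar\omega\,\bar{\mathsf m}g_C^*\bar{\mathsf m}+o(1)$$
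in Hilbert–Schmidt norm. By (4.2), in the same norm,
$$\mathsf G\mathbf L=\omega\,\mathsf mT\mathsf m+\bar\omega\,\bar{\mathsf m}T'\bar{\mathsf m}+o(1),\qquad T=(I-S_C^-)^{-1}g_C,\quad T'=(I-S_C^+)^{-1}g_C^*.$$

Since $\mathsf m^{\pm2}\to0$ weakly, $T_1\mathsf m^{\pm2}T_2\to0$ in trace norm for any Hilbert–Schmidt $T_1,T_2$. Hence, in trace norm,
$$I-(\mathsf G\mathbf L)^2=(I-\mathsf mTT'\bar{\mathsf m})(I-\bar{\mathsf m}T'T\mathsf m)+o(1).$$
The determinant therefore tends to $\mathcal Z(\vec a)^2$. This limit is positive by (4.1). Since $\mathcal Z$ is continuous and $\mathcal Z(0)=1$, we get $\mathcal Z>0$. ∎

## 5. Proof of Theorem 2

**(a)** Put $\Phi_+=\varphi_C$, $\Phi_-=(\bar\varphi)_C$ and $E(Y)=\operatorname{diag}(1_{Y<\ell_j})$. Let $V_\pm=(I-K_CE)^{-1}\Phi_\pm$, and let $\mathsf H(X,Y)$ be the kernel of $(I-K_CE)^{-1}K_C$. Define
$$U_\pm=\sum_je_jV_\pm(\ell_j),\qquad H=\sum_{j,m}e_j\mathsf H(\ell_j,\ell_m)e_m.$$
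These are smooth in $\vec\ell$, as one sees by rescaling each interval to $(0,1)$. The matrix $H$ is Hermitian. Varying an endpoint gives
$$\partial_j\log\mathcal T=-H_{jj},\qquad\partial_jV_\pm(X)=\mathsf H(X,\ell_j)e_jU_\pm.\tag{5.1}$$

The commutator $[X,K_C]$ has kernel $-i(\Phi_+\boldsymbol\rho\,\Phi_+^*-\Phi_-\boldsymbol\rho\,\Phi_-^*)$. Hence
$$(X-Y)\mathsf H(X,Y)=-i\big(V_+(X)\boldsymbol\rho V_+(Y)^*-V_-(X)\boldsymbol\rho V_-(Y)^*\big).\tag{5.2}$$
In particular $[\boldsymbol\ell,H]=-iB$, so $B_{jj}=0$.

By (3.4),
$$\Phi_\pm'=\pm i\Phi_\pm-K_C(X,0),\qquad(\partial_X+\partial_Y)K_C=-K_C(X,0)K_C(0,Y).$$
Apply $\mathfrak D=\partial_X+\sum_j\partial_j$ to $V_\pm=\Phi_\pm+K_CEV_\pm$ and integrate by parts. The terms containing $K_C(X,0)$ cancel, because $V_\pm(0)=I+\int K_C(0,Y)EV_\pm\,dY$. So $\mathfrak DV_\pm=\pm i\Phi_\pm+K_CE\,\mathfrak DV_\pm$, that is, $\mathfrak DV_\pm=\pm iV_\pm$.

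With (5.1), this gives (1.1) and $e_jV_\pm'(\ell_j)=e_j(\pm i-H)U_\pm$. The coefficients in (1.1) are anti-Hermitian, so $U_\pm$ are unitary. L'Hôpital's rule in (5.2) gives $H_{jj}=(B_++B_-+iHB)_{jj}$, which is (1.2).

**(b)** Regard $\Phi_\pm$ as maps $\mathbb C^r\to\mathcal H(\vec\ell)$, and put $\mathsf G_0=(I-K_C)^{-1}$. By (3.4), $(1+X\partial_X+Y\partial_Y)K_C=\sum_\pm\Phi_\pm\boldsymbol\rho\,\Phi_\pm^*$. Rescaling the intervals therefore gives
$$\sigma=-\sum_\pm\operatorname{tr}(\boldsymbol\rho\,\Phi_\pm^*\mathsf G_0\Phi_\pm).$$
The matrix $W=\Phi_-^*\mathsf G_0\Phi_+$ satisfies $\partial_jW=U_-^*e_jU_+$ and $W(0)=0$. By (1.1),
$$W=(U_-^*U_+-I)/(2i).\tag{5.3}$$

Now let $\vec\ell$ be bounded and use the variable $X=kx$. Since $k\vec d-\vec\ell=O(\epsilon)$, we may identify these two vectors within the stated errors. Put $J=\Phi_+z_C\Phi_-^*$. On bounded sets $h,h'=O(\epsilon)$. Lemmas 3.1 and 3.2, with (3.3), (2.1) and (2.2), give the uniform kernel estimates
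$$\mathbf R=K_C+O(\epsilon),\qquad\mathbf L=\sqrt{\epsilon/2}\,\big(J+J^*+O(\epsilon)\big),\qquad\dot{\mathbf L}=-ik\sqrt{\epsilon/2}\,\big(J-J^*+O(\epsilon)\big),$$
$$\dot{\mathbf R}=-\tfrac12k^{-2}\,\Xi\,\Xi^*,\qquad\Xi=\Phi_+z_C+\Phi_-z_C^*+O(\epsilon).$$
The derivatives are taken before rescaling.

The kernel that gives $\beta$ in Lemma 2.2 is that of $\sum_{n\ge0}\mathsf G(\mathbf L\mathsf G)^{2n+1}$. After rescaling it equals $\sqrt{\epsilon/2}\,\mathsf G_0(J+J^*)\mathsf G_0+O(\epsilon^{3/2})$ pointwise. Evaluating at the endpoints and multiplying by $k$ gives the formula for $\beta$.

The $t$-derivative of the logarithm of the last two factors in (2.6) is
$$-2\operatorname{tr}\mathsf G\dot{\mathbf R}-2\operatorname{tr}\mathsf G\mathbf L\mathsf G\dot{\mathbf L}+O(k\epsilon^2)=k^{-2}\Big(-\sigma+2\operatorname{Re}\operatorname{tr}\big[z_C^2W+i(z_CW)^2\big]\Big)+O(k^{-5}).$$
By (5.3), the last trace equals $\frac i4\operatorname{tr}(z_C^2-\mathbf w^2)$. Add the scalar terms $u$ from Lemma 3.1. The terms $\operatorname{Im}\operatorname{tr}z_C^2$ cancel, and $D=2\partial_t$ gives the result. ∎

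## 6. Proof of Theorem 3

Replacing $C$ by $-C$ if necessary, assume $\lambda_1=1$. Put $\lambda_*=\max_{l\ge2}|\lambda_l|$. Lemma 2.2 in rank one gives $0\le R_\lambda\le|\lambda|$ on $(-d,0)$. Since $d_r=0$, we have $E\Pi_1E\le1-|v_r|^2$. Hence
$$\mathbf R\le\lambda_*+(1-\lambda_*)E\Pi_1E\le1-(1-\lambda_*)|v_r|^2<1.\tag{6.1}$$

**Step 1: the scalar equation at $\lambda=1$.** For $0\le x\le d=a_1/k$, put $f(x)=Q(-x)/q$ and $g(x)=xR_1(-x,0)$. Let $p=\dot q/q$. By (2.3) and (2.5),
$$R_1(-x,-x')=\frac{g(x)f(x')-f(x)g(x')}{x-x'},$$
$$f'=-(x^{-1}+q^{-2})g-pf,\qquad g'=(u+q^2x)f+pg.\tag{6.2}$$
By (S2) and the formula for $u$ in (2.5), $p=O(k^{-2})$. Substitute
$$m=\Big(1+\frac{2x}{3k^2}\Big)^{1/2},\qquad y=k^2m^2\sqrt x,\qquad f=m\tilde f,\qquad g=\frac{y\,\tilde g}{2m}.$$
Then $y=O(k^{3/2})$. By (S2), the system becomes
$$\frac d{dy}\binom{\tilde f}{\tilde g}=\left[\begin{pmatrix}0&-1\\1&-1/y\end{pmatrix}+O\big(k^{-6}(1+y)\big)\right]\binom{\tilde f}{\tilde g},\qquad(\tilde f,\tilde g)(0)=(1,0).$$
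The unperturbed solution is $(J_0,J_1)=O((1+y)^{-1/2})$, and the unperturbed flow does not increase the Euclidean norm. By Gronwall's inequality, the two solutions differ by $O(k^{-6}y(1+y)^{1/2})$. Using the equation once more, we find that $f-J_0$, $2g/y-J_1$ and their $y$-derivatives are all $O(k^{-3}(1+y)^{-1/2})$.

**Step 2: comparison with the Bessel kernel.** Suppose $f_1,g_1$ and their derivatives are $O((1+y)^{-1/2})$. Then
$$\sqrt{yy'}\,\frac{yg_1(y)f_1(y')-y'f_1(y)g_1(y')}{y^2-y'^2}=O\Big(\frac1{1+|y-y'|}\Big).$$
This is immediate for $|y-y'|\ge1$, and follows from the mean value theorem otherwise. The expression is bilinear in $(f_1,g_1)$, and $d(y^2)/dx=k^4(1+O(k^{-3}))$. So in the variable $y$ the operator $R_1$ has kernel
$$K^{\rm Be}(y,y')+O\big(k^{-3}(1+|y-y'|)^{-1}\big).\tag{6.3}$$
The error has trace $O(k^{-3/2})$ and Hilbert–Schmidt norm $O(k^{-9/4})$, while $\|K^{\rm Be}\|_2=O(k^{3/4})$.

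Write $\mathbf R=\mathbf R_1+\mathbf R'$, where $\mathbf R_1$ is the term $l=1$. Then $\det(I-\mathbf R_1)=\det(I-\sqrt wR_1\sqrt w)$, where
$$w(x)=\sum_{j:d_j>x}|v_j|^2=1-\exp\Big(-2\pi\sum_{j:d_j>x}\mu_j\Big)\le1-|v_r|^2.$$
Also $y(d_j)=y_j+O(k^{-3/2})$. By (2.7) and (S4),
$$\log\det(I-\mathbf R_1)=\mathcal B(\vec y,\vec\mu)+o(1).$$

**Step 3: the other eigenvalues.** In the variable $k^{-3/2}y$, the operator $K^{\rm Be}$ is the conjugate of $1_{(0,k^{3/2})}$ by the Hankel transform. So it tends strongly to $I$. The map $X=kx\mapsto k^{-3/2}y$ tends to $\sqrt X$ locally in $C^1$ for $X>0$. Hence, by (6.3), $\mathbf R_1\to E\Pi_1E$ strongly on $\mathcal H(\vec a)$.

By Lemma 3.2, the positive operators $\mathbf R'$ converge to $K'$ in norm, and their traces converge. So they converge in trace norm [Si, Theorem 2.20]. It follows that
$$\frac{\det(I-\mathbf R)}{\det(I-\mathbf R_1)}=\det\big(I-(I-\mathbf R_1)^{-1}\mathbf R'\big)\to\mathcal T_*.$$
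The limit is positive by (6.1).

**Step 4: the last factor in (2.6).** By (2.1) and (6.2),
$$(\partial_x-\partial_{x'})\big[L_1(-x,-x')-qf(x)f(x')\big]=q^{-1}\big(g(x)f(x')-f(x)g(x')\big)=O(k^{-1/4}).$$
Here we used Step 1 on $[0,2d]$. The bracket vanishes at $x=0$, so it is $O(k^{-5/4})$. Also $q\int_0^df^2dx=O(k^{-3/2})$. With Lemma 3.2 for $l\ge2$, we get $\|\mathbf L\|_2=O(k^{-3/2})$. By (6.1), the last factor in (2.6) tends to $1$. The theorem follows from (2.6), (S1) and (S2). ∎

## 7. Proof of Theorem 4

Let $\mathcal A$ be the unitary involution of $L^2(\mathbb R)$ with kernel $\mathrm{Ai}(x+y)$. Let $P(a)$ be multiplication by $1_{(a,\infty)}$. In this section $Q(a)=\mathcal AP(a)\mathcal A$; it is the projection with the Airy kernel $K_{\rm Ai}(x+a,x'+a)$. Write $P_j=P(s_j)$ and $Q_j=Q(s_j)$. Each product $P_jQ_m$ is trace class, and
$$\log F=-\sum_{n\ge1}\frac1n\operatorname{tr}\big(\operatorname{diag}(P_j)\,C\operatorname{diag}(Q_j)\,C\big)^n .$$

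### 7.1 An interpolation

For fixed $j,m$ and parameters in $[0,1]$, put
$$p=\alpha e_jP_j+\sum_{l<j}e_l\big(P_l+\mu(1-P_l)\big),\qquad q=\alpha'e_mQ_m+\sum_{l<m}e_l\big(Q_l+\mu'(1-Q_l)\big),$$
$$T_{jm}(\mu,\mu')=-\sum_{n\ge1}\frac1n\int_0^1\!\!\int_0^1\operatorname{tr}\partial_\alpha\partial_{\alpha'}(pCqC)^n\,d\alpha\,d\alpha'.$$
Each word in this derivative contains $P_j$ and $Q_m$. Commute $P_j$ until it is next to $Q_m$. All the commutators are trace class, so the word has trace norm $O(n\|C\|^{2n})$. The constant depends on $\vec s$ only through $P_j$ and the $Q_l$. Thus the series converges, and words can be rotated under the trace.

Telescoping gives the first identity below. Conjugation by $\mathcal A$ gives the second:
$$\sum_{j,m}T_{jm}(0,0)=\log F,\qquad T_{jm}(\mu,\mu')=T_{mj}(\mu',\mu).\tag{7.1}$$

**Lemma 7.1.** We have
$$\sum_jT_{jm}(0,1)=\log\mathbb E\,e^{-2\pi\sum_j\rho_{jm}N_{jm}},\qquad T_{jm}(1,1)=\log\mathbb E\,e^{-2\pi\rho_{jm}N_{jm}}.$$

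*Proof.* For $\mu'=1$ we have $q=\pi_{m-1}+\alpha'e_mQ_m$. Let $c_m$ be the $m$-th column of $C$, and put $p_j=\sum_{l\le j}e_lP_l$. Then
$$\det\big[(I-p_jC\pi_{m-1}C)^{-1}(I-p_jCqC)\big]=\det(I-\alpha'w_jQ_m),$$
where $w_j(x)=c_m^*(I-p_j(x)C\pi_{m-1}C)^{-1}p_j(x)c_m$ is a scalar function. Therefore
$$T_{jm}(0,1)=\log\det(I-w_jQ_m)-\log\det(I-w_{j-1}Q_m).\tag{7.2}$$
Where $p_j(x)=\pi_l$, the matrix determinant lemma gives
$$1-w_j(x)=\Delta_{lm}/\Delta_{l,m-1}=e^{-2\pi(\rho_{1m}+\dots+\rho_{lm})}.$$
Summing (7.2) over $j$ gives $\log\det(I-w_rQ_m)$, which is the first claimed expectation.

Now move the thresholds of $P_1,\dots,P_{j-1}$ to $-\infty$, keeping $P_j$ and all $Q_l$ fixed. The left side of (7.2) tends to $T_{jm}(1,1)$, by strong convergence and the trace norm bound above. Put $w_*=1-\Delta_{j-1,m}/\Delta_{j-1,m-1}$ and $\gamma=1-e^{-2\pi\rho_{jm}}$. Then $w_j-w_{j-1}=(1-w_*)\gamma P_j$, and $w_{j-1}\to w_*$ strongly. So the right side tends to
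$$\log\det\big(I-(1-w_*)\gamma P_jQ_m(I-w_*Q_m)^{-1}\big)=\log\det(I-\gamma P_jQ_m).\qquad∎$$

Put $p_+=\partial_\alpha p$, $p_-=\partial_\mu p$, $q_+=\partial_{\alpha'}q$ and $q_-=\partial_{\mu'}q$. We call $p,p_\pm$ the *$p$-letters* and $q,q_\pm$ the *$q$-letters*. All have norm at most $1$.

Let $W$ be a word in $\partial_\mu\partial_\alpha\partial_{\alpha'}(pCqC)^n$ or in its $\mu'$-derivative, rotated to the form $p_+Up_-V$. If $f(x)$ is a bounded scalar function with $fp_+=p_+$ and $fp_-=0$, then
$$\operatorname{tr}W=\operatorname{tr}\big(p_+[f,U]\,p_-[V,f]\big).\tag{7.3}$$
By the Leibniz rule, this is a sum over at most $n^2$ words. In each, two $q$-letters are replaced by their commutators with $f$.

For $-a,-a'\asymp S$, (S3) gives
$$\|[P(a),Q(a')]\|_2^2=2\operatorname{Var}N(a+a')=O(\log S).\tag{7.4}$$
Taking $f=P_j$, we get $\partial_\mu T_{jm}=O(\log S)$. By (7.1), the same holds for $\partial_{\mu'}T_{jm}$. So $\log F=\sum T_{jm}(1,1)+O(\log S)$. With Lemma 7.1 and (S3), this proves **part (a)**.

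### 7.2 Three estimates

A *ramp of width* $\delta\in[1,S/8]$ is a continuous function that is linear on an interval of length $\delta$ with some $s_l$ as an endpoint, equals $0$ to its left, and equals $1$ to its right. A ramp $f$ is an average of projections $P(a)$. So $\|[f,Q_l]\|_2^2=O(\log S)$ by (7.4).

**Lemma 7.2.** Let $f,f_0$ be ramps of widths $\delta,\delta_0$, and put $g=\mathcal Af_0\mathcal A$. For $0<\eta\le1$ and any index $l$, put $w(x)=\min(1,\max(\eta,|x-s_l|/\delta))$. For $0\le c\le1/16$ and every $q$-letter $\mathsf q$:

1. $\|[f,g]\|_2^2\lesssim\sqrt S/(\delta\delta_0)$.
2. $\|w^{-c}[f,\mathsf q]\|_2^2\lesssim\log S$.
3. $\|w^{-c}\mathsf qw^c\|\le K_0^c$, where $K_0$ is an absolute constant.

*Proof.* For $a\in[-MS-S/8,-7S/8]$, put $n=\max(1,|x+a|)$, $n'=\max(1,|x'+a|)$ and $h=|x-x'|$. The bounds $|\mathrm{Ai}(x+a)|\lesssim n^{-1/4}$ and $|\mathrm{Ai}'(x+a)|\lesssim n^{1/4}$ give
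$$|Q(a)(x,x')|\lesssim h^{-1}\big((n/n')^{1/4}+(n'/n)^{1/4}\big),\qquad|Q(a)(x,x')|\lesssim(nn')^{1/4}.\tag{7.5}$$

(1) The Airy equation shows that $\frac12h^2Q(a)(x,x')$ is the $a$-derivative of
$$\mathrm{Ai}'(x+a)\mathrm{Ai}'(x'+a)-\Big(\frac{x+x'}2+a\Big)\mathrm{Ai}(x+a)\mathrm{Ai}(x'+a)-Q(a)(x,x').$$
The operator $g$ is the average of $Q(a)$ over an interval of length $\delta_0$. Summing over its two endpoints $a$, we get
$$|g(x,x')|\lesssim\sum_a\frac{n+n'}{\delta_0h^2(nn')^{1/4}}.$$
Only pairs with $f(x)\ne f(x')$ matter.

If $h\le S/4$, then $n,n'\asymp S$ and $|g(x,x')|\lesssim h^{-1}\min(1,\sqrt S/(\delta_0h))$. Also $\int|f(x+h)-f(x)|^2dx\le h^2/\delta$. So this region contributes $O(\sqrt S/(\delta\delta_0))$.

If $h>S/4$, then $h\gtrsim S+n+n'$, because the segment from $x$ to $x'$ meets the sloping part of $f$. This region contributes at most a constant times
$$\delta_0^{-2}\int_0^\infty\!\!\int_0^\infty\frac{dn\,dn'}{(S+n+n')^2\sqrt{nn'}}=O(\delta_0^{-2}S^{-1}),$$
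which is smaller.

(2) For $|x-s_l|\le\delta$ we have $n\asymp S$. Split at $h=S/4$ again and use (7.5). This gives
$$\int|f(x)-f(x')|^2Q(a)(x,x')^2dx'\lesssim1/\delta.$$
Now $\int_{|x-s_l|\le\delta}w^{-2c}dx\lesssim\delta$, and $w=1$ elsewhere. With $\|[f,\mathsf q]\|_2^2=O(\log S)$, this proves (2).

(3) The Airy kernel is a difference of two Hilbert transforms, multiplied on the two sides by $\mathrm{Ai}$ and $\mathrm{Ai}'$. So $\|w^{-1/16}Q(a)w^{1/16}\|$ is controlled by the norms of the Hilbert transform on $L^2(w^{-1/8}n^{\pm1/2}dx)$.

The truncated power weights $w^{-1/2}$ and $n^{\pm2/3}$ are Muckenhoupt $A_2$ weights with absolute constants. By Hölder's inequality, so are $w^{-1/8}n^{\pm1/2}=(w^{-1/2})^{1/4}(n^{\pm2/3})^{3/4}$. The Hilbert transform is bounded on $L^2$ of an $A_2$ weight, with a bound depending only on the $A_2$ constant [HMW]. This proves (3) for $c=1/16$. Since $\|\mathsf q\|\le1$, the three lines theorem gives the general case. ∎

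### 7.3 Parts (b) and (c)

We may replace $\delta$ by $\min(\delta,S/8)$, which changes only constants. Put $\eta=S^{1/4}/\delta$. Fix $c\in(0,1/16]$ with $\vartheta:=K_0^c\|C\|^2<1$.

Let $W$ be a word in $\partial_\alpha\partial_{\alpha'}\partial_\mu\partial_{\mu'}(pCqC)^n$. We claim that
$$|\operatorname{tr}W|\lesssim n^3\vartheta^n\eta^c\log S.\tag{7.6}$$

Let $f$ be the ramp on $[s_j-\delta,s_j]$. Let $g=\mathcal Af_0\mathcal A$, where $f_0$ is the ramp on $[s_m-\delta,s_m]$. Then $q_+g=q_+$, $gq_-=0$ and $\|[f,g]\|_2\lesssim\eta$.

Apply (7.3), and rotate each resulting word to the form $\tilde q_+U'\tilde q_-V'$. Here $\tilde q_\pm$ is either $q_\pm$ or $[f,q_\pm]$. Use the identity
$$\tilde q_+U'\tilde q_-=\tilde q_+(1-g)U'\tilde q_-+\tilde q_+U'g\tilde q_-+\tilde q_+[g,U']\tilde q_-,$$
and expand the last commutator by the Leibniz rule. For every $q$-letter $\mathsf q$,
$$[f,q_+](1-g)=q_+[f,g],\quad g[f,q_-]=-[f,g]q_-,\quad[g,\mathsf q]=0,\quad[g,[f,\mathsf q]]=[[g,f],\mathsf q].$$
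So we obtain $O(n)$ terms, of two kinds.

*First kind.* One of the two factors $[f,\mathsf q]$ is replaced by an operator of Hilbert–Schmidt norm $O(\eta)$. The other remains. The trace is $O(\|C\|^{2n}\eta\sqrt{\log S})$.

*Second kind.* Both factors $[f,\mathsf q]$ remain, and a $p$-letter is replaced by its commutator with $g$. This commutator is a linear combination, with bounded coefficients, of the operators $e_l[g,P_l]$. Fix $l$ and take $w$ as in Lemma 7.2. If $f_1$ is the ramp on $[s_l,s_l+\eta\delta]$, then
$$[g,P_l]\,1_{x>s_l+\eta\delta}=(1-P_l)[g,f_1]\,1_{x>s_l+\eta\delta}.$$
This has norm $O(\eta^{1/2})$ by Lemma 7.2(1). The same bound holds for $x<s_l-\eta\delta$. On the remaining interval $w=\eta$. Hence $\|[g,P_l]w^c\|\lesssim\eta^c$.

Read the word cyclically from $[g,P_l]$ to the first factor $[f,\mathsf q]$. This segment equals
$$\big([g,P_l]w^c\big)\big(w^{-c}U''w^c\big)\big(w^{-c}[f,\mathsf q]\big),$$
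where $U''$ is a product of letters and constant matrices. The weight commutes with the $p$-letters and with constant matrices. The rest of the word contains the second Hilbert–Schmidt factor. By Lemma 7.2(2) and (3), the trace is $O(\vartheta^n\eta^c\log S)$. This proves (7.6).

There are at most $n^4$ words $W$. Summing over $n$ and integrating over the four parameters gives
$$T_{jm}(0,0)=T_{jm}(0,1)+T_{jm}(1,0)-T_{jm}(1,1)+O(\eta^c\log S).$$
Part (b) follows from (7.1) and Lemma 7.1. Part (c) follows from (b) and (S3). ∎

## 8. Proof of Corollary 5

Put $\vec\ell=\theta\vec d$ and $\mathbf d=\operatorname{diag}(d_j)$, and let a prime denote $d/d\theta$. By (1.1) and (1.2),
$$B_\pm'=\pm i[\mathbf d,B_\pm]+\frac i\theta[B_+,B_-],\qquad\sigma=-\theta\operatorname{tr}\mathbf d(B_++B_-)-\tfrac12\operatorname{tr}B^2.$$
Hence $\sigma'=-\operatorname{tr}\mathbf d(B_++B_-)$, and
$$(\log\mathcal T)''=(\sigma/\theta)'=\theta^{-2}\big(\operatorname{tr}\boldsymbol\rho^2-\operatorname{tr}B_+B_-\big).\tag{8.1}$$

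The matrices $B_\pm$ are bounded. For $j\ne m$, the product $(B_+)_{jm}(B_-)_{mj}$ is $e^{2i\theta(d_j-d_m)}$ times a bounded function with derivative $O(1/\theta)$. Integration by parts in the equation for the diagonal entries gives
$$(B_+)_{jj}=(B_-)_{jj}=b_j(\vec d)+O(1/\theta),$$
locally uniformly in $\vec d$. Integrating (8.1) twice in the same way, we get
$$\log\mathcal T(\theta\vec d)=-2\theta\sum_jb_jd_j-\Big(\operatorname{tr}\boldsymbol\rho^2-\sum_jb_j^2\Big)\log\theta+\text{const}+O(1/\theta).$$

By (1.2), $\partial_j\log\mathcal T\to-2b_j(\vec d)$ locally uniformly. In particular, replacing $\vec\ell$ by $k\vec d$ in Theorem 1 costs $O(1/k)$.

Comparing Theorem 1 with Theorem 4(a) gives $\theta^{-1}\log\mathcal T(\theta\vec d)\to-2\sum_j\bar\rho_jd_j$ for all $d_1>\dots>d_r\ge0$. The gradients in $\vec d$ converge locally uniformly, so $b_j=\bar\rho_j$. Substitution in Theorem 1 completes the proof. ∎
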